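\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Burnashev's Exponent and Quantum Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle whether Burnashev's formula $B(1-R/C)$, the error exponent of variable-length codes with feedback, extends to classical-quantum channels. Here $C$ is the Holevo capacity and $B$ is the largest relative entropy between two output states. The answer depends on the quantum memory of the receiver. By reading a decoding error as a success of lossy source encoding, we first prove that the formula is exact, for every channel and every rate, when the receiver stores a sublinear number of qubits. We then show that it is false in general: for every $\varepsilon>0$ there is a channel whose exponent at rate $(1-\varepsilon)C$ is at least $(1-\varepsilon)B$, instead of $\varepsilon B$, with one bit of feedback per block. Finally, we bound the exponent of arbitrary receivers by $\min\{B,\,B_2(1-R/C)\}$, where $B_2$ is a R\'enyi divergence of order two, and show that our channels approach this bound uniformly in the rate.
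\end{abstract}

\section{Introduction}

This paper asks how reliably a classical message can be sent through a channel with quantum outputs, when the receiver may talk back and may decide when to stop. For a discrete memoryless channel (DMC) the answer is known at all rates. Burnashev \cite{Burnashev} proved that the best error exponent, per expected channel use, is
\begin{equation}\label{eqLine}
B\,(1-R/C),\qquad 0<R<C,
\end{equation}
where $C$ is the capacity and $B$ is the largest divergence between two rows of the channel. Yamamoto and Itoh \cite{YI} achieve (\ref{eqLine}) by first sending the message at a rate close to $C$, and then confirming or denying the receiver's guess. A converse with the same two phases is given in \cite{Berlin}.

For a classical-quantum channel $x\mapsto W_x$, both constants have established counterparts in terms of $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$:
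\begin{equation}\label{eqCB}
C=\min_{\sigma}\max_{x}D(W_x\|\sigma),\qquad B=\max_{x,x'}D(W_x\|W_{x'}).
\end{equation}
The first is the capacity \cite{Holevo,SW97,SW01}. Classical feedback does not increase it \cite{Bowen}, even in the strong converse sense \cite{DingWilde}. The second is the best exponent for testing one input against another \cite{HiaiPetz}, and relative entropy remains the limit for adaptive \cite{WBHK} and sequential \cite{LTT} tests. So neither phase of the Yamamoto--Itoh scheme can be improved by itself.

As far as we know, it has not been determined whether the two phases together are optimal, that is, whether (\ref{eqLine}) holds with the constants (\ref{eqCB}). The exact results that we know of for quantum channels concern fixed-length codes. They include the exponent above the critical rate without feedback \cite{Dalai,Renes,LiYang}, and the quantum erasure channel with feedback \cite{Wilde26}.

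Our starting point is the source/channel duality of Tridenski and Zamir \cite{TZ}. They regard the channel input and output together as a {\em source}, and the incorrect codewords as a {\em reproduction codebook}. A decoding error is then an encoding success under the log-likelihood ratio (LLR) distortion measure. This view suits a quantum receiver, which has no likelihoods for the systems it has not yet measured. Since the message is a part of the source, the distortion is allowed to depend on the test that the receiver will later apply on behalf of that message. We show that encoding succeeds at a distortion proportional to the number of stored qubits. It follows that (\ref{eqLine}) is the exact exponent for receivers with sublinear quantum memory.

Next, we show that the restriction cannot be removed. We construct channels on which almost the full rate $C$ and almost the full exponent $B$ are achieved together. The codes need only decision feedback in the sense of Forney \cite{Forney}. We also prove a converse for arbitrary receivers, which these channels meet asymptotically.

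Sections~\ref{secSmall} and~\ref{secLarge} state the results for limited and for unlimited memory. Section~\ref{secDual} describes the duality behind them. All the proofs are in Section~\ref{secProofs}.

\section{Exponent for limited memory}\label{secSmall}

The input alphabet ${\cal X}$ is finite, and the $W_x$ are density operators, not all equal, on a finite-dimensional space ${\cal H}$. We take them to be positive definite. Nothing is lost by this. A common support can replace ${\cal H}$, and if two supports differ, then $B=+\infty$ and the confirmation phase can be made free of errors. Rates are in nats, and $0<R<C$ throughout.

{\em Definition 1 (Variable-length code):} The message $m$ is uniform on $\{1,\ldots,M\}$. At time $t$ the encoder sends $x_t=f_t(m,z^{t-1})$. The receiver applies a quantum instrument, which may depend on $z^{t-1}$, jointly to its quantum memory and to the new system in the state $W_{x_t}$. This produces a new finite-dimensional memory and an outcome $z_t$ from a finite set, which is fed back. The memory is initially trivial. At a stopping time $\tau$ of the transcript $z_1,z_2,\ldots$ the receiver outputs $\hat m(z^\tau)$. We write $P_e=\Pr\{\hat m\ne m\}$, and $k$ for the supremum of the dimensions of the memory kept between channel uses.

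Note that classical storage is not limited, since it can be included in the transcript.

{\em Definition 2 (Reliability function):} $E(R,\mu)$ is the supremum of $\liminf_{N\to\infty}\{-\frac1N\ln P_e\}$ over sequences of codes, indexed by $N$, with
\[
\mathbb{E}\,\tau\le N,\qquad \liminf_{N\to\infty}\tfrac1N\ln M\ge R,\qquad \limsup_{N\to\infty}\tfrac1N\ln k\le\mu .
\]
Without the last constraint, the supremum is denoted by $E(R)$.

The direct part is a routine adaptation of \cite{YI}:
\begin{thm}[Achievable exponent]\label{thmDirect}
\[
E(R)\;\ge\;E(R,0)\;\ge\;B\,(1-R/C).
\]
\end{thm}

For the converse we need the sandwiched R\'enyi divergence \cite{ML,WWY}. For $s>0$ it is given by
\[
\widetilde D_{1+s}(\rho\|\sigma)\triangleq\tfrac1s\ln Q_s(\rho\|\sigma),\qquad
Q_s(\rho\|\sigma)\triangleq\Tr\Big(\sigma^{-\frac{s}{2(1+s)}}\,\rho\,\sigma^{-\frac{s}{2(1+s)}}\Big)^{1+s}.
\]
Let $W_*$ be a minimizing state in (\ref{eqCB}), which is necessarily positive definite, and put
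\[
c_s\triangleq\max_x\widetilde D_{1+s}(W_x\|W_*),\qquad b_s\triangleq\max_{x,x'}\widetilde D_{1+s}(W_x\|W_{x'}).
\]
As $s\downarrow0$, $\widetilde D_{1+s}$ decreases to $D$. For positive definite arguments $Q_s$ is smooth in $s$, so $c_s=C+O(s)$ and $b_s=B+O(s)$.

\begin{thm}[Converse for limited memory]\label{thmSmall}
For $0\le2\mu<R$ and every $s>0$,
\begin{equation}\label{eqSmall}
E(R,\mu)\;\le\;b_s\Big(1-\frac{R-2\mu}{c_s}\Big)+\Big(1+\frac1s\Big)\mu .
\end{equation}
\end{thm}

Letting $s\to0$ when $\mu=0$, and taking $s=\sqrt\mu$ otherwise, we obtain
\begin{cor}[Exact exponent for sublinear memory]\label{corExact}
For every channel and every rate,
\[
E(R,0)\;=\;B\,(1-R/C),
\]
and $E(R,\mu)=E(R,0)+O(\sqrt\mu\,)$ as $\mu\to0$.
\end{cor}

\section{Exponent for unlimited memory}\label{secLarge}

Define a second divergence constant, which is finite and not smaller than $B$:
\[
B_2\;\triangleq\;\max_{x,x'}\;\ln\Tr\big[W_x^2\,W_{x'}^{-1}\big].
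\]

\begin{thm}[Converse for arbitrary receivers]\label{thmLarge}
\begin{equation}\label{eqLarge}
E(R)\;\le\;\min\big\{B,\;B_2\,(1-R/C)\big\}.
\end{equation}
\end{thm}

Thus $E(R)$ tends to $B$ at zero rate and vanishes linearly at capacity, as it does for a DMC. The next theorem shows that the gap between (\ref{eqLine}) and (\ref{eqLarge}) at intermediate rates is real.

\begin{thm}[Channels that approach the converse]\label{thmExample}
For every $q\ge1$ and $\varepsilon>0$ there exist a channel with positive definite states, and a number $\Lambda>0$, such that
\begin{equation}\label{eqExConst}
B\le(1+\varepsilon)\Lambda,\qquad B_2\le(q+\varepsilon)\Lambda,
\end{equation}
and, for all $0<R<C$,
\begin{equation}\label{eqExExp}
E(R)\;\ge\;E(R,\varepsilon C)\;\ge\;\Lambda\Big[\min\big\{1,\;q\,(1-R/C)\big\}-\varepsilon\Big].
\end{equation}
Whenever the right-hand side is positive, it is achieved by repeating a fixed block codeword until the receiver accepts.
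\end{thm}

Taking $q=1/\varepsilon$, and accuracy $\varepsilon/2$ in the theorem, gives
\begin{cor}[Failure of Burnashev's formula]\label{corFail}
For every $0<\varepsilon<1$ there is a channel with $0<B<\infty$ such that, at $R=(1-\varepsilon)C$,
\[
E(R)\;\ge\;(1-\varepsilon)B,\qquad\text{whereas}\qquad B\,(1-R/C)=\varepsilon B .
\]
\end{cor}

Observe that (\ref{eqExConst}) and (\ref{eqExExp}) place $E(R)$ within $2\varepsilon\Lambda$ of the bound (\ref{eqLarge}) at all rates. Comparing (\ref{eqLarge}) with (\ref{eqExExp}), as $R\to0$ and at $1-R/C=1/(2q)$, gives also $B\ge(1-\varepsilon)\Lambda$ and $B_2\ge(1-2\varepsilon)q\Lambda$. So Theorem~\ref{thmLarge} is asymptotically tight for every limiting ratio $B_2/B=q$. Theorem~\ref{thmDirect}, in turn, is tight whenever the states commute. In that case the receiver can measure in their common eigenbasis and simulate its memory classically, so that $E(R)=E(R,0)$.

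We do not obtain a formula for $E(R)$ of an individual noncommuting channel. Our examples have large alphabets, and we do not know whether (\ref{eqLine}) can fail with two inputs.

\section{Relation to source encoding success}\label{secDual}

The converses cut the code at a fixed time, as in the bounds of \cite{NZ} for classical errors-and-erasures codes. Fix $0<\delta<1$ and a code with $\mathbb{E}\,\tau\le N$ and $P_e\le\delta/6$. Put
\[
n\triangleq\lceil(1+\delta)N\rceil,\qquad\gamma\triangleq\delta/3 .
\]
Markov's inequality gives $\Pr\{\tau\le n,\ \hat m=m\}\ge\frac{\delta}{1+\delta}-\frac\delta6\ge\gamma$. After time $\tau$, let the encoder send a fixed letter, which the receiver discards.

Write $n=n_1+n_2$. Let $z$ be the transcript of the first $n_1$ uses, $P(z|m)$ its probability, and $\rho_{m,z}$ the resulting state of the memory. Since the $W_x$ are positive definite, the set of $z$ with $P(z|m)>0$ does not depend on $m$, and we consider only these $z$.

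Suppose that the system is restarted at time $n_1$, from the transcript $z$ and an arbitrary memory state $\rho$, and that the encoder continues with the message $m'$. The probability of $\{\tau\le n,\ \hat m=m\}$ is then $\Tr[\rho\,T_{m|m',z}]$, for an operator $0\le T_{m|m',z}\le I$. Define
\[
a_z(m,m')\;\triangleq\;\Tr\big[\rho_{m',z}\,T_{m|m,z}\big]\in[0,1].
\]
This is the probability that the memory left by $m'$ passes the future test of $m$. By the definitions,
\begin{align}
\gamma\;&\le\;\frac1M\sum_{m,z}P(z|m)\,a_z(m,m),\label{eqCorrect}\\
P_e\;&\ge\;\frac1M\sum_{m,z}\;\sum_{m'\ne m}P(z|m')\,\Tr\big[\rho_{m',z}\,T_{m|m',z}\big].\label{eqError}
\end{align}

Following \cite{TZ}, we take the pair $(m,z)$, with distribution $P(z|m)/M$, as a source, and the other messages as its reproductions.

{\em Definition 3 (Distortion and encoding success):} For $s>0$ and a threshold $\theta$,
\begin{align}
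d\big((m,z),m'\big)\;&\triangleq\;\ln\frac{P(z|m)}{P(z|m')}+\Big(1+\frac1s\Big)\ln\frac1{a_z(m,m')},\label{eqDist}\\
{\cal S}_\theta\;&\triangleq\;\big\{(m,z):\ \exists\,m'\ne m,\ \ d\big((m,z),m'\big)\le\theta\big\}.\nonumber
\end{align}

The first term of (\ref{eqDist}) is the LLR distortion of \cite{TZ}. The second is in general not a difference between a score of $m$ and a score of $m'$, so it has a meaning only on the source coding side. Theorem~\ref{thmSmall} is a consequence of two lemmas.

\begin{lemma}[Encoding success forces decoding errors]\label{lemDual}
For every $\theta$,
\[
P_e\;\ge\;e^{-\theta-n_2b_s}\,\Pr\{{\cal S}_\theta\}.
\]
\end{lemma}

\begin{lemma}[Encoding succeeds above capacity]\label{lemSuccess}
Let the memory at time $n_1$ have dimension at most $k$, and put
\[
G\triangleq8k^2/\gamma^2,\qquad\Gamma\triangleq(4/\gamma)^{1/s}e^{n_1c_s},\qquad\theta\triangleq\ln2+\tfrac{1+s}{2s}\ln G .
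\]
If $M\ge16\,G\,\Gamma/\gamma$, then $\Pr\{{\cal S}_\theta\}\ge\gamma/8$.
\end{lemma}

With a small memory, then, a good reproduction $m'$ can be named at time $n_1$. The later noise is independent of this choice, and discriminates against $m'$ at a rate of at most $B$. The channels of Theorem~\ref{thmExample} are built to break this independence. There, the noise of one channel use selects the measurement of other, stored outputs. An incorrect symbol can survive that measurement only if the same noise makes it exceptionally unlikely.

\section{Proofs}\label{secProofs}

We use the following properties of $Q_s$ \cite{ML,WWY,FL}. It is multiplicative over tensor products, it is additive over direct sums, and it does not increase when the same quantum channel is applied to both arguments. They yield a standard auxiliary lemma, cf.\ \cite{DingWilde,WBHK}.

\begin{lemma}[Adaptive tests]\label{lemAdapt}
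Run a receiver twice for $t$ steps, from the same initial state. After a transcript $z$, supply it with a positive definite state $U(z)$ in the first run and $U'(z)$ in the second, where $\widetilde D_{1+s}(U(z)\|U'(z))\le\kappa$. If a test on the final transcript and memory accepts with probabilities $\alpha$ and $\alpha'$ in the two runs, then
\[
\alpha'\;\ge\;e^{-t\kappa}\,\alpha^{1+1/s}.
\]
\end{lemma}
\begin{IEEEproof}
Consider $Q_s$ between the two joint states of the transcript and the memory. Initially it equals $1$. Both states are direct sums over $z$, so appending the next system multiplies $Q_s$ by at most $e^{s\kappa}$. The instruments and the final test do not increase it. Hence $\alpha^{1+s}\le e^{st\kappa}(\alpha')^{s}$.
\end{IEEEproof}

\subsection{Limited memory}

{\em Proof of Lemma~\ref{lemDual}:} For each $(m,z)\in{\cal S}_\theta$ choose one reproduction $m'=m'(m,z)$ of distortion at most $\theta$. Then
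\begin{align*}
P_e\;&\overset{(a)}{\ge}\;\frac1M\sum_{(m,z)\in{\cal S}_\theta}P(z|m')\,\Tr\big[\rho_{m',z}\,T_{m|m',z}\big]\\
&\overset{(b)}{\ge}\;\frac{e^{-n_2b_s}}M\sum_{(m,z)\in{\cal S}_\theta}P(z|m')\,a_z(m,m')^{1+1/s}
\;\overset{(c)}{\ge}\;\frac{e^{-\theta-n_2b_s}}M\sum_{(m,z)\in{\cal S}_\theta}P(z|m).
\end{align*}
Step ($a$) keeps one term of the inner sum in (\ref{eqError}). Step ($b$) is Lemma~\ref{lemAdapt} for two runs that start from $(z,\rho_{m',z})$, the first continued with $m$ and the second with $m'$. Step ($c$) uses (\ref{eqDist}).\hfill$\Box$

{\em Proof of Lemma~\ref{lemSuccess}:} Let $P_*(z)$ be the distribution of the transcript when every received state is $W_*$, and put $\lambda(m,z)=P(z|m)/P_*(z)$. For a fixed $m$, apply Lemma~\ref{lemAdapt} to the test $\{\lambda>\Gamma\}$. Here $\alpha'\le\alpha/\Gamma$, and therefore
\[
\Pr\{\lambda>\Gamma\,|\,m\}\;\le\;\big(e^{n_1c_s}/\Gamma\big)^s\;=\;\gamma/4 .
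\]
By (\ref{eqCorrect}), $a_z(m,m)\ge\gamma/2$ with probability at least $\gamma/2$. Call $(m,z)$ {\em good} if $a_z(m,m)\ge\gamma/2$ and $\lambda(m,z)\le\Gamma$. The good pairs have probability at least $\gamma/4$.

For each $z$ and each integer $j\ge0$, consider the set of encoding failures
\[
{\cal F}_{z,j}\triangleq\big\{m:\ (m,z)\text{ is good},\ \ (m,z)\notin{\cal S}_\theta,\ \ 2^{-j-1}\Gamma<\lambda(m,z)\le2^{-j}\Gamma\big\}.
\]
We claim that its size $g$ is less than $G$. Suppose otherwise, and let $A$ be the $g\times g$ matrix with entries $a_z(m,m')$, $m,m'\in{\cal F}_{z,j}$. The likelihood ratios within this set are less than $2$. Since encoding fails, the off-diagonal entries of $A$ are less than $G^{-1/2}$. The entries are inner products of $k\times k$ matrices, so $A$ has rank at most $k^2$. We now use the well-known inequality $(\Tr A)^2\le\operatorname{rank}(A)\sum A_{mm'}^2$, which is the Cauchy--Schwarz inequality for the singular values, cf.\ \cite{Alon}. It gives
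\[
\frac{g^2\gamma^2}4\;\le\;(\Tr A)^2\;<\;k^2\Big(g+\frac{g^2}G\Big)\;\le\;\frac{2k^2g^2}G\;=\;\frac{g^2\gamma^2}4,
\]
a contradiction. Consequently, the good pairs outside ${\cal S}_\theta$ have probability at most
\[
\frac1M\sum_z\sum_{j\ge0}G\,2^{-j}\,\Gamma\,P_*(z)\;=\;\frac{2G\Gamma}M\;\le\;\frac\gamma8 ,
\]
and the lemma follows.\hfill$\Box$

{\em Proof of Theorem~\ref{thmSmall}:} It suffices to consider sequences of codes with a positive exponent, so that $P_e\le\delta/6$ for large $N$. Take $\delta<\min\{1,R-2\mu\}$ and $n_1=\lfloor N(R-2\mu-\delta)/c_s\rfloor$. Then $n_1\le n$, because $c_s\ge C>R$. Since $\ln(G\Gamma)\le N(R-\delta)+o(N)$, the condition of Lemma~\ref{lemSuccess} holds for large $N$. The two lemmas give
\[
-\ln P_e\;\le\;n_2b_s+(1+1/s)\ln k+O(1).
\]
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$.\hfill$\Box$

{\em Proof of Theorem~\ref{thmDirect}:} Let $x,x'$ attain $B$, and let $\delta>0$ be small. For a large fixed $\ell$, there exist two measurements on ${\cal H}^{\otimes\ell}$ with the following properties. The first turns $\ell$ channel uses into a DMC of capacity greater than $\ell(C-\delta)$, by the coding theorem \cite{Holevo,SW97} and Fano's inequality. The second turns $W_x^{\otimes\ell}$ and $W_{x'}^{\otimes\ell}$ into distributions with divergence greater than $\ell(B-\delta)$, by \cite{HiaiPetz}.

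A round has two phases, of lengths $n_1=NR/(C-\delta)+O(1)$ and $n_2=(1-\delta)N-n_1+O(1)$, both multiples of $\ell$. In the first phase, one of $\lceil e^{NR}\rceil$ messages is sent over the DMC with vanishing maximal error probability, and the guess is fed back. In the second phase, the encoder repeats $x$ if the guess is correct, and $x'$ otherwise. By the classical Stein lemma, the receiver can accept a correct guess with probability $1-o(1)$, and an incorrect one with probability at most $e^{-n_2(B-\delta)}$. Rounds are repeated until a guess is accepted.

The expected number of rounds is $1+o(1)$. Hence $\mathbb{E}\,\tau\le N$ for large $N$, and $P_e\le(1+o(1))e^{-n_2(B-\delta)}$. Also $k\le(\dim{\cal H})^\ell$. Let $\delta\to0$.\hfill$\Box$

\subsection{Unlimited memory}

{\em Proof of Theorem~\ref{thmLarge}:} Again we may assume that $P_e\to0$. Take first $n_1=0$. The memory at time $0$ is trivial, so Lemmas~\ref{lemDual} and~\ref{lemSuccess} apply with $k=1$ and give $-\ln P_e\le nb_s+O(1)$. Letting $N\to\infty$, and then $\delta,s\to0$, we obtain $E(R)\le B$.

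For the second bound we establish, for any cut $n=n_1+n_2$, the operator inequality
\begin{equation}\label{eqOp}
T_{m|m,z}^{\,2}\;\le\;e^{n_2B_2}\,T_{m|m',z}.
\end{equation}
Let $F_t$ and $F_t'$ be defined as $T_{m|m,z}$ and $T_{m|m',z}$, but with the restart at time $t$. For each transcript, $F_n$ and $F_n'$ are both $0$ or both $I$. Suppose that $F_t^2\le\kappa F_t'$ for all transcripts $z^t$. Fix $z^{t-1}$, and let $x,x'$ be the next inputs for $m,m'$. The adjoint $\Psi$ of the instrument at time $t$ is unital and completely positive. Put $H=\Psi(\bigoplus_{z_t}F_t)$ and $H'=\Psi(\bigoplus_{z_t}F'_t)$. The Kadison--Schwarz inequality $\Psi(F)^2\le\Psi(F^2)$ gives $H^2\le\kappa H'$. For unit vectors $v,w$ of the memory,
\begin{align*}
\big|\bra wF_{t-1}\ket v\big|^2
&=\Big|\Tr\Big[H\big(\ket v\bra v\otimes W_{x'}^{1/2}\big)\cdot\big(\ket v\bra w\otimes W_{x'}^{-1/2}W_x\big)\Big]\Big|^2\\
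&\overset{(a)}{\le}\;\Tr\big[H^2\big(\ket v\bra v\otimes W_{x'}\big)\big]\;\Tr\big[W_x^2W_{x'}^{-1}\big]
\;\overset{(b)}{\le}\;\kappa\,e^{B_2}\,\bra vF'_{t-1}\ket v .
\end{align*}
Step ($a$) is the Cauchy--Schwarz inequality for the trace, and ($b$) uses $H^2\le\kappa H'$. Maximizing over $w$ gives $F_{t-1}^2\le\kappa e^{B_2}F'_{t-1}$. Induction proves (\ref{eqOp}).

Now take $\delta<\min\{1,R\}$ and $n_1=\lfloor N(R-\delta)/c_s\rfloor$, and suppose that $P_e\le e^{-n_2B_2}$. Write
\[
\rho_m=\bigoplus_zP(z|m)\rho_{m,z},\qquad T_m=\bigoplus_zT_{m|m,z},\qquad S=\sum_mT_m^2 .
\]
By (\ref{eqError}) and (\ref{eqOp}),
\[
\frac1M\sum_{m'}\Tr[\rho_{m'}S]\;\le\;1+e^{n_2B_2}P_e\;\le\;2.
\]
Let $\Pi$ be the spectral projector of $S$ onto $[0,8/\gamma^2]$. Then $\frac1M\sum_m\Tr[\rho_m(I-\Pi)]\le\gamma^2/4$. For families of operators consider the seminorm $\|(X_m)\|=\big(\frac1M\sum_m\Tr[X_m\rho_mX_m^\dagger]\big)^{1/2}$. By (\ref{eqCorrect}) and the Cauchy--Schwarz inequality, $\|(T_m)\|\ge\gamma$. Since $T_m^2\le I$, we have $\|(T_m(I-\Pi))\|\le\gamma/2$. Hence $\|(T_m\Pi)\|\ge\gamma/2$.

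So the tests $\Pi T_m^2\Pi$ accept the states $\rho_m$ with average probability at least $\gamma^2/4$. When every received state is $W_*$, their acceptance probabilities sum to at most $8/\gamma^2$, because $\Pi S\Pi\le(8/\gamma^2)I$. Lemma~\ref{lemAdapt} and Jensen's inequality give
\[
\frac8{\gamma^2M}\;\ge\;e^{-n_1c_s}\Big(\frac{\gamma^2}4\Big)^{1+1/s},
\]
which is false for large $N$. Therefore $P_e>e^{-n_2B_2}$ for large $N$, and $E(R)\le B_2\big(1+\delta-(R-\delta)/c_s\big)$. Let $\delta,s\to0$.\hfill$\Box$

\subsection{Channels that violate the formula}

The construction rests on a variant of quantum fingerprints \cite{BCWW}, with a family of tests that reject with certainty. Making an amplitude vanish at a chosen value of a count is a device from nondeterministic quantum communication \cite{deWolf}. The benefit of postponing a measurement until classical information arrives is studied in \cite{BWW}.

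\begin{lemma}[Fingerprints with a choice of test]\label{lemFinger}
For every $0<\beta<1$ there exist finite sets ${\cal U},\Omega$, an integer $\nu\ge2$, and unit vectors $\phi_u,\,\xi_{u,\omega}\in\mathbb{C}^\nu$, for $u\in{\cal U}$ and $\omega\in\Omega$, such that
\begin{enumerate}
\item[(i)] $\ln\nu\le\beta\ln|{\cal U}|$;
\item[(ii)] $|\langle\xi_{u,\omega}|\phi_u\rangle|^2\ge1-\beta$ for all $u,\omega$;
\item[(iii)] if $u'\ne u$, then $\langle\xi_{u,\omega}|\phi_{u'}\rangle=0$ for at least a fraction $1-\beta$ of all $\omega$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Choose an integer $r\ge6/\beta$, then an integer $h$ with $(1-1/r)^h\le\beta$, and then a large prime $p$. Consider the space of dimension $p^2+1$ with the orthonormal basis consisting of $\ket\star$ and $\ket{t,t'}$, $t,t'\in\mathbb{F}_p$. For a polynomial $f$ over $\mathbb{F}_p$ of degree less than $r$, and for $0\le j<r$, put
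\[
\ket{\psi_f}=\frac{\ket\star+\sum_t\ket{t,f(t)}}{\sqrt{p+1}},\qquad
\ket{\chi_{f,j}}=\frac{-j\ket\star+\sum_t\ket{t,f(t)}}{\sqrt{p+j^2}} .
\]
Then
\begin{equation}\label{eqInner}
\langle\chi_{f,j}|\psi_{f'}\rangle=\frac{|\{t:f(t)=f'(t)\}|-j}{\sqrt{(p+1)(p+j^2)}} .
\end{equation}
Distinct polynomials agree at fewer than $r$ points, so for $f'\ne f$ this vanishes for exactly one $j$.

Label the polynomials by the elements of $\mathbb{F}_{p^r}$. Let ${\cal U}$ be a Reed--Solomon code over this field, of length $2h$, dimension $h$ and minimum distance $h+1$. Let $\Omega=\{0,\ldots,r-1\}^{2h}$. For $u=(f_1,\ldots,f_{2h})\in{\cal U}$ put
\[
\phi_u=\bigotimes_{i=1}^{2h}\psi_{f_i},\qquad\xi_{u,\omega}=\bigotimes_{i=1}^{2h}\chi_{f_i,\omega_i}.
\]
Here $\nu=(p^2+1)^{2h}\le p^{6h}$ and $|{\cal U}|=p^{rh}$, which gives (i). For $f'=f$, (\ref{eqInner}) tends to $1$ as $p\to\infty$, which gives (ii). If $u'\ne u$ and $\omega$ is uniform, then at least $h$ factors of $\langle\xi_{u,\omega}|\phi_{u'}\rangle$ vanish independently, each with probability $1/r$. This gives (iii).
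\end{IEEEproof}

{\em Proof of Theorem~\ref{thmExample}:} Put
\[
\eta=\min\Big\{\frac16,\frac\varepsilon{8q}\Big\},\qquad K=\lceil2/\eta^2\rceil,\qquad\beta=\frac{\eta^2}{6K},
\]
and apply Lemma~\ref{lemFinger} with this $\beta$. The number $\Lambda$ is chosen last, and is so large in particular that $2e^{-\Lambda}\le\beta$. Terms written as $O(1)$ are bounded uniformly in $\Lambda$.

{\em 1) The channel.} Let ${\cal Y}={\cal U}\times\Omega$. We say that $y=(\tilde u,\omega)$ {\em exposes} $u$ if $\langle\xi_y|\phi_u\rangle=0$. By (ii), this requires $\tilde u\ne u$. Define a DMC $V$ from ${\cal U}$ to ${\cal Y}$ as follows. On input $u$, the component $\omega$ is uniform. Given $\omega$, every $\tilde u$ such that $(\tilde u,\omega)$ exposes $u$ has probability $\beta/|{\cal U}|$. The remaining probability, at least $1-\beta$, goes to $\tilde u=u$. Thus
\begin{equation}\label{eqExpose}
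V(\tilde u,\omega|u)>0\quad\Longleftrightarrow\quad\tilde u=u\ \text{ or }\ (\tilde u,\omega)\text{ exposes }u .
\end{equation}
For all $u,u'$ we have
\begin{equation}\label{eqSupport}
V\big(\{y:V(y|u')=0\}\,\big|\,u\big)\;\le\;2\beta .
\end{equation}
This is trivial for $u'=u$. For $u'\ne u$, the event requires that $\tilde u\ne u$ or that $(u,\omega)$ does not expose $u'$. Each of these has probability at most $\beta$, the latter by (iii).

The quantum channel has inputs $x=(u;v_1,\ldots,v_K)\in{\cal U}^{K+1}$. Its output consists of a classical register with alphabet ${\cal Y}$, and $K$ registers $\mathbb{C}^\nu$. Let $V_u$ be the diagonal state $V(\cdot|u)$, and let $\Phi_x$ be the pure state $\phi_{v_1}\otimes\cdots\otimes\phi_{v_K}$. Let $\pi_{\rm c}$ and $\pi_{\rm q}$ be the maximally mixed states of the classical and the quantum parts. Define
\begin{equation}\label{eqChannel}
W_x\;\triangleq\;\big(1-e^{-\Lambda}-e^{-q\Lambda}\big)\,V_u\otimes\Phi_x\;+\;e^{-\Lambda}\,V_u\otimes\pi_{\rm q}\;+\;e^{-q\Lambda}\,\pi_{\rm c}\otimes\pi_{\rm q}.
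\end{equation}
These states are positive definite. We realize the mixture by assigning to each channel use an independent hidden {\em type} $0$, $1$ or $2$, for the three terms in this order. Note that $\Pr\{\tilde u\ne u\}\le\beta+e^{-q\Lambda}\le2\beta$.

{\em 2) Its constants.} The last term of (\ref{eqChannel}) gives $\|W_{x'}^{-1}\|\le e^{q\Lambda}\dim{\cal H}$. Hence $B_2\le q\Lambda+O(1)$. Next, let $u'$ be the first component of $x'$. Then
\begin{align*}
D(W_x\|W_{x'})\;&\overset{(a)}{\le}\;-\Tr\Big[W_x\ln\Big(\big(e^{-\Lambda}V_{u'}+e^{-q\Lambda}\pi_{\rm c}\big)\otimes\pi_{\rm q}\Big)\Big]\\
&\overset{(b)}{\le}\;\Lambda+q\Lambda\big(2\beta+e^{-q\Lambda}\big)+O(1)\;=\;(1+2q\beta)\Lambda+O(1).
\end{align*}
Step ($a$) drops the entropy of $W_x$ and uses the operator monotonicity of the logarithm. In ($b$), an output $y$ contributes at most $\Lambda+O(1)$ if $V(y|u')>0$, and $q\Lambda+O(1)$ otherwise. By (\ref{eqSupport}), the second case has probability at most $2\beta+e^{-q\Lambda}$. Since $2q\beta<\varepsilon$, (\ref{eqExConst}) holds for large $\Lambda$.

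Every $W_x$ is block diagonal in $\omega$, with blocks of trace $1/|\Omega|$, so its entropy is at least $\ln|\Omega|$. Taking $\sigma=\pi_{\rm c}\otimes\pi_{\rm q}$ in (\ref{eqCB}), and using (i), we obtain
\begin{equation}\label{eqCap}
C\;\le\;\ln|{\cal U}|+K\ln\nu\;\le\;(1+\eta)\ln|{\cal U}| .
\end{equation}
By (i) we also have $\ln2\le\beta\ln|{\cal U}|$. Fano's inequality for a uniform $u$ then gives $C\ge(1-2\beta)\ln|{\cal U}|-\ln2\ge\frac12\ln|{\cal U}|$.

{\em 3) The code.} Put $\Delta=1-R/C-4\eta$. If $\Delta\le2\eta$, the right-hand side of (\ref{eqExExp}) is negative, so assume that $\Delta>2\eta$. Let $n=\lfloor(1-\eta)N\rfloor$. A Hamming ball of radius $\Delta n$ in ${\cal U}^n$ has at most $2^n|{\cal U}|^{\Delta n}$ points. Greedy selection therefore gives $M$ words of ${\cal U}^n$, at pairwise distances at least $\Delta n$, with
\[
\frac{\ln M}n\;\ge\;(1-\Delta-\eta)\ln|{\cal U}|\;\ge\;\frac{R+3\eta C}{1+\eta},
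\]
where we used (\ref{eqCap}). Since $\eta\le1/6$, it follows that $\liminf\frac1N\ln M\ge(1-2\eta)(R+3\eta C)\ge R$.

We distribute the fingerprints by an expander, as in the distance amplification of \cite{ABNNR}. There exist permutations $\sigma_1,\ldots,\sigma_K$ of $\{1,\ldots,n\}$ such that, for all subsets $J,J'$,
\begin{equation}\label{eqExpander}
|J|,|J'|\ge\eta n\quad\Longrightarrow\quad\sigma_l(J')\cap J\ne\emptyset\ \text{ for some }l .
\end{equation}
Indeed, a uniform permutation $\sigma$ has $\sigma(J')\cap J=\emptyset$ with probability at most $(1-|J|/n)^{|J'|}\le e^{-\eta^2n}$. So $K$ independent permutations violate (\ref{eqExpander}) with probability at most $4^ne^{-K\eta^2n}<1$.

To send the word $(u_1,\ldots,u_n)$, the encoder transmits the block
\[
x_j=\big(u_j;\ u_{\sigma_1(j)},\ldots,u_{\sigma_K(j)}\big),\qquad j=1,\ldots,n .
\]
The receiver reads the classical outputs $y_i=(\tilde u_i,\omega_i)$ and stores the quantum registers until the block ends. Then it measures the $l$-th register of use $j$ with the projector onto $\xi_{y_i}$, where $i=\sigma_l(j)$. We say that use $j$ {\em fails} if any of its $K$ tests rejects. The receiver accepts a codeword if it lies within distance $\eta n$ of $(\tilde u_1,\ldots,\tilde u_n)$ and at most $\eta n$ uses fail. There is at most one such codeword, because $\Delta>2\eta$. If there is none, the receiver clears its memory and the block is sent again. The memory satisfies
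\[
\tfrac1N\ln k\;\le\;K\ln\nu\;\le\;K\beta\ln|{\cal U}|\;\le\;2K\beta\,C\;\le\;\varepsilon C .
\]

{\em 4) Expected length.} Fix the transmitted word. If use $j$ fails, then one of three events occurs. Either its type is not $0$, or $\tilde u_i\ne u_i$ for some $i=\sigma_l(j)$, or a test $\xi_{u_i,\omega_i}$ rejects the state $\phi_{u_i}$. By (ii), the failure probability is at most $\beta+2K\beta+K\beta\le4K\beta$. Apply Markov's inequality to the number of incorrect symbols and to the number of failures. It shows that the transmitted word is accepted with probability at least
\[
1-\frac{2\beta+4K\beta}\eta\;\ge\;1-\eta .
\]
Hence $\mathbb{E}\,\tau\le n/(1-\eta)\le N$. Also $P_e\le P_u/(1-\eta)$, where $P_u$ is the largest probability, over the transmitted words, that a single block ends with the acceptance of an incorrect codeword.

{\em 5) Error probability.} Suppose that an incorrect codeword is accepted. Then $\tilde u_i\ne u_i$ in at least $(\Delta-\eta)n$ positions. Let $J$ be the set of these positions whose type is not $2$.

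If $|J|<\eta n$, then at least $(\Delta-2\eta)n$ uses have type $2$.

Suppose now that $|J|\ge\eta n$. For $i\in J$ the output $y_i$ was drawn from $V(\cdot|u_i)$, so by (\ref{eqExpose}) it exposes $u_i$. Consequently, every use $j$ of type $0$, with $\sigma_l(j)\in J$ for some $l$, fails with probability one. By (\ref{eqExpander}), fewer than $\eta n$ uses have no such $l$. At most $\eta n$ uses fail, since a codeword was accepted. Hence at least $(1-2\eta)n$ uses have type $1$ or $2$.

The types are independent, so a union bound over the sets of uses gives
\[
P_u\;\le\;2^n\,e^{-q\Lambda(\Delta-2\eta)n}+2^n\big(2e^{-\Lambda}\big)^{(1-2\eta)n}.
\]
We conclude that
\begin{align*}
E(R,\varepsilon C)\;&\ge\;(1-\eta)\,\Lambda\,\min\big\{q\,(1-R/C-6\eta),\;1-2\eta\big\}-\ln4\\
&\ge\;\Lambda\Big[\min\big\{1,\;q\,(1-R/C)\big\}-7q\eta\Big]-\ln4 .
\end{align*}
Since $7q\eta\le7\varepsilon/8$, this proves (\ref{eqExExp}) for all rates once $\Lambda\ge(8\ln4)/\varepsilon$.\hfill$\Box$

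\end{document}
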